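\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Harmonic metric measure spaces are harmonic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang showed that a compact RCD$(K,N)$ space is a smooth manifold if its heat kernel, or the volume of the intersection of two balls, depends on the two points only through their distance. We remove both the compactness and the RCD condition. For a complete length space with a measure, we prove that the following are equivalent:
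\begin{enumerate}
\item[(1)] the measure of $B_r(x)\cap B_s(y)$ is a function of $r$, $s$ and $\dd(x,y)$;
\item[(2)] the heat flow is linear and has a continuous kernel of the form $H(\dd(x,y),t)$;
\item[(3)] the space is a compact rank one symmetric space or a simply connected non-compact harmonic manifold, with a multiple of its volume.
\end{enumerate}
A local form of (1) characterizes all complete harmonic manifolds. If the space is only assumed to be connected, then (1) implies (3) after an increasing change of the distance.
\end{abstract}

\tableofcontents

\section{Introduction}

The fundamental solution of the Laplace equation on $\R^n$ is a function of the distance to its pole. The study of Riemannian manifolds that share this feature locally goes back to Ruse \cite{R31}.

\begin{defn}
A Riemannian manifold $(M^n,\g)$ is \textit{harmonic} if, for every $p\in M^n$, the volume density $\theta_p=\sqrt{\det(\g_{ij})}$ in normal coordinates at $p$ is a function of $\dd_\g(p,\cdot)$ near $p$.
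\end{defn}

Harmonic manifolds are Einstein \cite{B78}, and hence real analytic \cite{DK81}. The examples include flat spaces, rank one symmetric spaces and the spaces of Damek--Ricci \cite{DR92}. We shall use two global results about them.

\begin{thm}[{\cite[Thm.~1.1, Prop.~2.1]{S90}, \cite{CH11}}]\label{classical}
For a complete simply connected Riemannian manifold, the following are equivalent.
\begin{enumerate}
\item[$(1)$] It is harmonic.
\item[$(2)$] Its heat kernel $\rho(x,y,t)$ is a function of $\dd_\g(x,y)$ and $t$.
\item[$(3)$] The volume of $B_r(x)\cap B_s(y)$ is a function of $r$, $s$ and $\dd_\g(x,y)$.
\end{enumerate}
\end{thm}

\begin{thm}[Szab\'o \cite{S90}]\label{szabo}
A compact simply connected harmonic manifold is a rank one symmetric space.
\end{thm}

Conditions (2) and (3) of Thm.~\ref{classical} do not refer to a smooth structure. This paper determines the non-smooth spaces that satisfy them.

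\subsection{Metric measure spaces}

A \textit{metric measure space} $(X,\dd,\mm)$ is a complete separable metric space with at least two points, together with a Borel measure that is positive and finite on every ball. We call it a \textit{length space} if $\dd(x,y)$ is the infimum of the lengths of curves from $x$ to $y$. Every RCD$(K,N)$ space with more than one point is an infinitesimally Hilbertian length space, and it has a continuous heat kernel.

The closest earlier work is that of Huang \cite{H24}. He proved that a \textit{compact} RCD$(K,N)$ space satisfying (2) or (3) is a smooth closed manifold. For non-compact RCD$(K,N)$ spaces he obtained non-collapsing, but not smoothness. His proof rests on the structure theory of RCD spaces and on the smoothness of compact spaces with isometric eigenmaps \cite{H23}.

Other conditions are also known to improve the regularity of RCD$(K,N)$ spaces. Honda--Nepechiy \cite{HN24} proved that locally homogeneous ones are smooth. Honda--Zhang \cite{HZ26} proved that those with positive injectivity radius are manifolds with a $W^{1,p}_{\mathrm{loc}}$ metric, which is smooth if the Bochner identity holds. All of these results assume a lower Ricci bound and an upper dimension bound.

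Without curvature bounds, the classical source of smoothness is a group action. Wang \cite{W52} and Tits \cite{T55} classified the connected locally compact two-point homogeneous spaces. Condition (3) is a numerical consequence of two-point homogeneity, in the same way that distance-regularity of a graph follows from distance-transitivity; see \cite{V19} for continuous association schemes in general. It does not provide any isometries.

\subsection{Contributions}

We use the following versions of the conditions in \cite{H24}.

\begin{defn}[Volume homogeneity]\label{defvh}
A metric measure space is \textit{volume homogeneous} if there is a function $V$ such that
\begin{equation}\label{vh}
\mm\big(B_r(x)\cap B_s(y)\big)=V\big(r,s,\dd(x,y)\big)
\end{equation}
for all $x,y\in X$ and $r,s>0$. It is \textit{locally volume homogeneous} if for each $o\in X$ there are $R>0$ and $V$ such that (\ref{vh}) holds for $x,y\in B_R(o)$ and $r,s\in(0,R]$.
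\end{defn}

\begin{defn}[Strongly harmonic space]
A metric measure space is \textit{strongly harmonic} if it is infinitesimally Hilbertian and its heat flow has the form
\[
\hh_tf=\int_X H\big(\dd(\cdot,y),t\big)f(y)\di\mm(y),\qquad f\in L^2,\ t>0,
\]
where each $H(\cdot,t)$ is a continuous function on the set $\dd(X\times X)$.
\end{defn}

By a \textit{model space} we mean one of the following Riemannian manifolds:
\begin{itemize}
\item $\mathbb S^n$ $(n\geqslant1)$, $\R P^n$, $\mathbb CP^n$, $\mathbb HP^n$ or $\mathbb OP^2$, with a multiple of the standard metric;
\item a complete, simply connected, non-compact harmonic manifold.
\end{itemize}

None of our theorems assumes compactness, local compactness, doubling, a Poincar\'e inequality, or any bound on curvature or dimension.

\begin{thm}[Local characterization]\label{thmA}
A length space $(X,\dd,\mm)$ is locally volume homogeneous if and only if $(X,\dd)$ is isometric to a complete harmonic manifold $(M^n,\g)$ and $\mm=c\,\vol_\g$ for some $c>0$.
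\end{thm}

\begin{thm}[Classification of length spaces]\label{thmB}
For a length space $(X,\dd,\mm)$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] It is volume homogeneous.
\item[$(2)$] It is strongly harmonic.
\item[$(3)$] $(X,\dd)$ is isometric to a model space $(M^n,\g)$, and $\mm=c\,\vol_\g$ for some $c>0$.
\end{enumerate}
\end{thm}

In the setting of \cite{H24} this settles the non-compact case. It also removes the simple connectivity that was assumed there in order to conclude harmonicity.

\begin{cor}
An $\mathrm{RCD}(K,N)$ space, compact or not, that is volume homogeneous or strongly harmonic is a model space. In particular it is a real analytic harmonic manifold.
\end{cor}

For volume homogeneity, even the length structure need not be assumed.

\begin{thm}[Classification of connected spaces]\label{thmC}
A connected metric measure space $(X,\dd,\mm)$ is volume homogeneous if and only if $X$ can be identified with a model space $(M^n,\g)$ so that
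\[
\dd=F\circ\dd_\g,\qquad \mm=c\,\vol_\g,
\]
where $c>0$ and $F$ is continuous and strictly increasing with $F(0)=0$.
\end{thm}

A compact two-point homogeneous space is volume homogeneous for its invariant probability measure. Thus Thm.~\ref{thmC} extends Wang's classification to spaces with no given symmetry.

\begin{remark}[Sharpness]
Connectedness cannot be dropped from Thm.~\ref{thmC}, as distance-regular graphs and the $p$-adic integers show. The function $F$ is needed for the chordal metric on a sphere. Finally, one ball is not enough: in a finite-dimensional normed space, or in the sub-Riemannian Heisenberg group, the measure of a ball does not depend on its center.
\end{remark}

\subsection{Outline of the proofs}

In Section \ref{sec3} we show that strongly harmonic length spaces are locally volume homogeneous. Comparing the heat equation at two different times shows that the Laplacian maps radial functions to radial functions. A uniqueness argument for the radial equation then approximates indicator functions of small balls by combinations of heat kernels.

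Section \ref{sec4} proves Thm.~\ref{thmA}. We embed a ball of $X$ into $L^2$ by $x\mapsto (R-\dd(x,\cdot))_+$. This sends geodesics to congruent screw arcs in the sense of von Neumann--Schoenberg \cite{NS41}. Embeddings by radial functions were used on smooth harmonic manifolds by Besse \cite{B78} and Szab\'o \cite{S90}; here the embedding produces the manifold. The arcs are uniformly $C^1$, and this forces the tangent cones to be finite-dimensional linear spaces that vary continuously. A coupling of concentric spheres then yields radial harmonic functions, and the metric is an average of the squares of their differentials. This starts an elliptic bootstrap, of the kind used in \cite{AC92,H23,HZ26}.

Section \ref{sec5} contains the classification. For Thm.~\ref{thmC} we recover a length metric from the way balls compose. A similar normalization appears in the theory of one-dimensional hypergroups \cite{Sc88,Z89}.

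\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $\dd_x=\dd(x,\cdot)$. The sets $B_r(x)$, $\bar B_r(x)$ and $S_r(x)$ are $\{\dd_x<r\}$, $\{\dd_x\leqslant r\}$ and $\{\dd_x=r\}$.
\item A \textit{geodesic} is an isometric embedding of a compact interval. Solutions of the geodesic equation are called \textit{Riemannian geodesics} and have unit speed.
\item $\|\cdot\|$ is the norm of $L^2=L^2(X,\mm)$, or of the Hilbert space at hand.
\item $C$ is a positive constant that may change from line to line.
\end{itemize}

\subsection{Sobolev calculus and heat flow}\label{sec2.1}

The facts in this subsection are needed only for strongly harmonic spaces; see \cite{AGS14,G15,GP20}. The space $X$ is \textit{infinitesimally Hilbertian} if the Cheeger energy $\Ch(f)=\int|\nabla f|^2\di\mm$ is a quadratic form. In that case $\langle\nabla f,\nabla g\rangle$ is bilinear and local, it obeys the chain and Leibniz rules, and $|\nabla f|\leqslant\mathrm{Lip}\,f$. The Laplacian $\Delta$ is self-adjoint. The heat flow $\hh_t=e^{t\Delta}$ preserves positivity and is a contraction in $L^\infty$.

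A \textit{test plan} is a probability measure $\boldsymbol\pi$ on absolutely continuous curves $\gamma:[0,1]\to X$, with finite mean energy, whose time marginals are bounded by $C\mm$. If $f$ is continuous and $\Ch(f)<\infty$, then for $\boldsymbol\pi$-a.e.\ $\gamma$ the function $f\circ\gamma$ is absolutely continuous and $|(f\circ\gamma)'|\leqslant|\nabla f|(\gamma)\,|\dot\gamma|$. If every test plan is concentrated on constant curves, then $\Ch\equiv0$.

\subsection{Screw arcs}

The next lemma is in the spirit of \cite{NS41}. We include the short proof.

\begin{lem}\label{screw}
Let $f$ be a Lipschitz map from $[0,\ell]$ to a Hilbert space, with $\|f(s)-f(s')\|^2=G(|s-s'|)$. Then $f\in C^1$, $G\in C^2([0,\ell])$, $G'(0)=0$, and
\[
2\langle f'(s),f'(s')\rangle=G''(|s-s'|).
\]
In particular $f$ has constant speed, and $G''(0)>0$ unless $f$ is constant.
\end{lem}

\begin{proof}
For $s\in[0,2\ell/3]$ and $0<h<\ell/3$ let $D_h(s)=(f(s+h)-f(s))/h$. The number $\|D_h(s)-D_{h'}(s)\|$ is determined by the mutual distances of $f(s)$, $f(s+h)$ and $f(s+h')$, so it does not depend on $s$. A Lipschitz curve in a Hilbert space is differentiable almost everywhere. Hence $D_h(s)$ converges as $h\downarrow0$ for some $s$, and therefore uniformly in $s$. Thus $f$ is $C^1$ on $[0,2\ell/3]$, and by symmetry on $[0,\ell]$. For $s\geqslant s'$ we get $G'(s-s')=2\langle f(s)-f(s'),f'(s)\rangle$. The right side is $C^1$ in $s'$, and differentiating it gives the claim.
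\end{proof}

\subsection{Transfer of triangles}

\begin{lem}\label{transfer}
Let $X$ be a locally volume homogeneous length space, with $o$ and $R$ as in Defn.~\ref{defvh}. Alternatively, let $X$ be volume homogeneous and $R=\infty$. Then closed balls in $X$ are compact. Moreover, if $x,y,x',y'\in B_R(o)$ and $\dd(x,y)=\dd(x',y')$, the following hold.
\begin{enumerate}
\item[$(1)$] $\int\psi(\dd_x,\dd_y)\di\mm=\int\psi(\dd_{x'},\dd_{y'})\di\mm$ for every bounded Borel function $\psi$ that vanishes outside a bounded subset of $[0,R)^2$.
\item[$(2)$] For every $z\in B_R(x)\cap B_R(y)$ there is $z'$ with $\dd(x',z')=\dd(x,z)$ and $\dd(y',z')=\dd(y,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\varepsilon$, all $\varepsilon$-balls centered in $B_R(o)$ have the same positive measure. So for $r<R$ the ball $\bar B_r(o)$ is totally bounded, hence compact. In the first case $X$ is thus a complete locally compact length space, and it is proper and geodesic by the Hopf--Rinow theorem.

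The images of $\mm$ under $(\dd_x,\dd_y)$ and $(\dd_{x'},\dd_{y'})$ agree on the rectangles $[0,r)\times[0,s)$ with $r,s\leqslant R$. This gives (1). The open set
\[
\{|\dd_x-\dd(x,z)|<\varepsilon,\ |\dd_y-\dd(y,z)|<\varepsilon\}
\]
contains $z$ and so has positive measure. By (1), for small $\varepsilon$ it remains non-empty when $\dd_x,\dd_y$ are replaced by $\dd_{x'},\dd_{y'}$. Letting $\varepsilon\to0$ and using compactness proves (2).
\end{proof}

\section{Strongly harmonic spaces}\label{sec3}

The goal of this section is the following reduction.

\begin{prop}\label{heatprop}
A strongly harmonic length space is locally volume homogeneous.
\end{prop}

Fix such a space. Write $H_t=H(\cdot,t)$ and $\Phi_t(x)=H_t\circ\dd_x$. A dot denotes a derivative in $t$ and a prime a derivative in the distance variable. Let $\ell$ be one third of the distance between two distinct points. Then each $\dd_x$ takes every value in $[0,\ell]$, so the support of $\mu_x:=(\dd_x)_\sharp\mm$ contains $[0,\ell]$.

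\subsection{Regularity of the kernel}

\begin{lem}\label{kernel}
\begin{enumerate}
\item[$(1)$] We have $\Phi_t(x)\in L^2$, $\hh_s\Phi_t(x)=\Phi_{s+t}(x)$, and
\begin{equation}\label{CK}
\langle\Phi_s(x),\Phi_t(y)\rangle=H_{s+t}(\dd(x,y)).
\end{equation}
For $f\in L^2$, the function $\hh_tf=\langle f,\Phi_t(\cdot)\rangle$ is bounded and continuous.
\item[$(2)$] $H$ is smooth in $t$, each $\partial_t^jH_t$ is continuous, and $\Delta^j\Phi_t(x)=(\partial_t^jH_t)\circ\dd_x$.
\item[$(3)$] $\Ch\not\equiv0$, $\dot H_t(0)<0$, and $t\mapsto\ddot H_t(0)/\dot H_t(0)$ is strictly increasing.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi_j$ be the indicator of $B_{1/j}(x)$ divided by its measure. By continuity of $H_{2t}$ at $0$,
\[
\|\hh_t(\varphi_j-\varphi_k)\|^2=\langle\hh_{2t}(\varphi_j-\varphi_k),\varphi_j-\varphi_k\rangle\to0 .
\]
So $\hh_t\varphi_j$ converges in $L^2$, and its pointwise limit is $\Phi_t(x)$. This gives the identities in (1). By (\ref{CK}), $\Phi_t:X\to L^2$ is continuous and has constant norm, which completes (1).

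The curve $t\mapsto\Phi_t(x)$ is smooth in $L^2$ and solves the heat equation. By (\ref{CK}), the norms of its derivatives do not depend on $x$. Hence the $t$-derivatives of $H_t$ exist and are bounded, locally uniformly in $t$, and (2) follows.

By the spectral theorem, $H_t(0)=\int e^{-\lambda t}\di\nu(\lambda)$ for a positive measure $\nu$ on $[0,\infty)$. If $\nu$ had bounded support, $\|\Phi_t(x)\|$ would stay bounded as $t\to0$. We would then get $\|f\|_{L^\infty}\leqslant C\|f\|$ for all $f\in L^2$. This is impossible, since a ball contains infinitely many disjoint balls, and hence sets of arbitrarily small positive measure. So $\nu$ has unbounded support. Thus $\Delta\ne0$, and $-\dot H_t(0)=\int\lambda e^{-\lambda t}\di\nu$ is positive and strictly log-convex in $t$.
\end{proof}

\begin{lem}\label{C2}
The functions $H_t$ and $\dot H_t$ belong to $C^2([0,\ell])$ and have zero derivative at $0$. Moreover $H_t''(0)<0$.
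\end{lem}

\begin{proof}
We first show that $\Phi_t$ is Lipschitz. Let $\{e_i\}$ be an orthonormal basis of $L^2$ and $f_i=\hh_te_i=\langle e_i,\Phi_t(\cdot)\rangle$. For a Lipschitz function $\chi$ with bounded support, integration by parts gives
\[
\int\chi^2|\nabla f_i|^2\di\mm\leqslant2\int\chi^2|f_i\Delta f_i|\di\mm+4\int f_i^2|\nabla\chi|^2\di\mm .
\]
The sums $\sum_if_i(x)^2=\|\Phi_t(x)\|^2$ and $\sum_i(\Delta f_i)(x)^2=\|\Delta\Phi_t(x)\|^2$ are constant. Hence $\Theta=(\sum_i|\nabla f_i|^2)^{1/2}$ is square integrable on bounded sets.

Since $\Ch\not\equiv0$, some test plan charges the non-constant curves contained in a fixed ball. By Sec.~\ref{sec2.1} and Minkowski's inequality, there is therefore a non-constant absolutely continuous curve $\gamma$ with $\Theta(\gamma)|\dot\gamma|\in L^1(0,1)$ and
\[
\|\Phi_t(\gamma_s)-\Phi_t(\gamma_{s'})\|\leqslant\int_s^{s'}\Theta(\gamma)|\dot\gamma|\qquad\text{for all } s<s'.
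\]
Choose a Lebesgue point $s\in(0,1)$ of the integrand at which the metric speed exists and is positive. For $s'$ close to $s$ the left side is at most $C\dd(\gamma_s,\gamma_{s'})$, and $\dd(\gamma_s,\gamma_{s'})$ takes all small positive values. By (\ref{CK}), $H_{2t}(0)-H_{2t}(r)\leqslant Cr^2$ for small $r$. As $\Phi_t$ is bounded, it is Lipschitz on $X$.

Now $H_t\circ\dd$ and $-\dot H_t\circ\dd$ are the Gram kernels of the Lipschitz maps $\Phi_{t/2}$ and $(-\Delta)^{1/2}\hh_{t/4}\Phi_{t/4}$. Since $X$ is a length space, $[0,\ell]$ maps into $X$ with arbitrarily small additive distortion. So for $k\in\{H_t,-\dot H_t\}$ the kernel $k(|s-s'|)$ is positive semi-definite on $[0,\ell]$, and $k(0)-k(r)\leqslant Cr^2$. It is thus the Gram kernel of a Lipschitz curve in a Hilbert space, and Lem.~\ref{screw} applies.

If $H_t''(0)=0$, then $H_t$ is constant on $[0,\ell]$, so $\Phi_{t/2}$ is constant. Then $\hh_{t/2}$ has rank at most one. This is absurd, because $\hh_{t/2}$ is injective and $L^2$ is infinite-dimensional.
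\end{proof}

\subsection{The Laplacian of radial functions}

Without a Poincar\'e inequality we do not know that $|\nabla\dd_x|=1$. The next lemma shows that this quantity is at least radial, which will suffice.

\begin{lem}\label{radial}
There are $\delta>0$ and positive functions $a\in C^1((0,\delta))$, $w\in C((0,\delta))$ such that the following hold for every $x\in X$.
\begin{enumerate}
\item[$(1)$] On $[0,\delta)$ the measure $\mu_x$ equals $\mu:=(a/w)\di r$, and $\mu([0,r])\leqslant Cr\,a(r)$.
\item[$(2)$] If $f\in C^2_c([0,\delta))$ is constant near $0$, then $f\circ\dd_x\in D(\Delta)$ and
\[
\Delta(f\circ\dd_x)=\Big(\frac wa\,(af')'\Big)\circ\dd_x .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1 The flux through spheres.}
Let $\eta_x=(\dd_x)_\sharp(|\nabla\dd_x|^2\mm)$, and let $k$ be $H_t$ or $\dot H_t$. Testing $\Delta(k\circ\dd_x)=\dot k\circ\dd_x$ against $\zeta\circ\dd_x$, where $\zeta\in C^1_c([0,\ell))$, gives
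\[
\int k'\zeta'\di\eta_x=-\int\dot k\,\zeta\di\mu_x=\int_0^\ell\zeta'(r)\Big(\int_{[0,r]}\dot k\di\mu_x\Big)\di r .
\]
Choose $\delta<\ell$ such that $H_1'<0$ on $(0,\delta]$ and $\dot H_1<0$ on $[0,\delta]$. Taking $k=H_1$ shows that $\eta_x=a_x\di r$ on $(0,\delta)$, where
\[
a_x(r)=\frac1{H_1'(r)}\int_{[0,r]}\dot H_1\di\mu_x
\]
is positive and right continuous. For each $k$ as above we then have
\begin{equation}\label{flux}
a_x(r)\,k'(r)=\int_{[0,r]}\dot k\di\mu_x,\qquad 0<r<\delta .
\end{equation}
The definition of $a_x$ gives $\mu_x([0,r])\leqslant Cr\,a_x(r)$, and also
\[
\lim_{r\to0}\frac{r\,a_x(r)}{\mu_x([0,r])}=N:=\frac{\dot H_1(0)}{H_1''(0)}\in(0,\infty).
\]
Since $a_x$ is integrable, $\mu_x(\{0\})=0$. Dividing (\ref{flux}) for $k=\dot H_t$ by $\mu_x([0,r])$ and letting $r\to0$, we obtain $N\dot H_t''(0)=\ddot H_t(0)$.

\medskip
\textbf{Step 2 A Wronskian does not vanish.}
The function $q=\dot H_2/\dot H_1$ satisfies $q(0)>0$ and $q'(0)=0$. By Step 1 and Lem.~\ref{kernel}(3),
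\[
\frac{q''(0)}{q(0)}=\frac1N\left(\frac{\ddot H_2(0)}{\dot H_2(0)}-\frac{\ddot H_1(0)}{\dot H_1(0)}\right)>0 .
\]
Decrease $\delta$ so that $q$ is strictly increasing on $[0,\delta]$. This choice does not involve $x$. Let $P=\dot H_2H_1'-\dot H_1H_2'$. By (\ref{flux}), for $0<r<\delta$,
\[
a_x(r)P(r)=\dot H_1(r)\int_{[0,r]}\big(q(r)-q(s)\big)\dot H_1(s)\di\mu_x(s)>0 .
\]

\medskip
\textbf{Step 3 The radial operator.}
On $\Omega=\{0<\dd_x<\delta\}$ we have $\dd_x=H_1^{-1}\circ\Phi_1(x)$, with $H_1^{-1}$ of class $C^2$. By the chain rule, $\dd_x$ has a Laplacian on $\Omega$, bounded on each smaller annulus, and
\[
\dot H_t(\dd_x)=H_t''(\dd_x)|\nabla\dd_x|^2+H_t'(\dd_x)\Delta\dd_x\qquad\mm\text{-a.e. on }\Omega .
\]
Eliminating $\Delta\dd_x$ between $t=1$ and $t=2$ gives
\[
P(\dd_x)=Q(\dd_x)|\nabla\dd_x|^2,\qquad Q:=H_2''H_1'-H_1''H_2'.
\]
Since $|\nabla\dd_x|\leqslant1$, we have $Q\geqslant P>0$ $\mu_x$-a.e., and hence everywhere on $(0,\delta)$ by continuity. Put $w=P/Q$ and $b=(\dot H_1-wH_1'')/H_1'$. These functions are continuous and independent of $x$, and on $\Omega$
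\[
|\nabla\dd_x|^2=w(\dd_x),\qquad\Delta\dd_x=b(\dd_x).
\]
Therefore $\mu_x=(a_x/w)\di r$ on $[0,\delta)$. By (\ref{flux}) with $k=H_1$, the function $a_x$ is $C^1$ and $a_x'/a_x=b/w$. The chain rule now gives (2) with $a=a_x$.

\medskip
\textbf{Step 4 Independence of the center.}
By the equation $a_x'/a_x=b/w$, the measures $\mu_x$ are constant multiples of one another on $[0,\delta)$. Take $f$ as in (2) with $f(0)=1$, and let $\varphi=f\circ\dd_x$. Then $|\hh_t\varphi-\varphi|\leqslant t\|\Delta\varphi\|_{L^\infty}$ almost everywhere, and so everywhere by continuity. Evaluating at $x$ gives $\int fH_t\di\mu_x\to1$ as $t\to0$. This holds for every $x$, so the multiples are all equal to $1$.
\end{proof}

\subsection{From heat kernels to balls}

\begin{proof}[Proof of Prop.~\ref{heatprop}]
Let $Z_x\subset L^2$ be the closed linear span of $\{\Phi_t(x):t>0\}$. We claim that
\begin{equation}\label{cyclic}
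\mathbf 1_{B_r(x)}\in Z_x\qquad\text{for }0<r\leqslant\delta .
\end{equation}
The space $Z_x$ is invariant under the self-adjoint semigroup $\hh_t$, so $Z_x^\perp$ is invariant under the spectral projections of $-\Delta$. It is therefore enough to show that $\int_{B_r(x)}u\di\mm=0$ for each $u\in Z_x^\perp$ whose spectrum lies in a bounded interval $[0,\Lambda]$.

Let $u_j=\Delta^ju$. Then $u_j=\hh_1v_j$ with $v_j=e^{-\Delta}\Delta^ju\in Z_x^\perp$. By Lem.~\ref{kernel}(1), $u_j$ is continuous, $|u_j|\leqslant C_0\Lambda^j$ with $C_0$ independent of $j$, and $u_j(x)=\langle v_j,\Phi_1(x)\rangle=0$. Let $\bar u_j$ be the density of $(\dd_x)_\sharp(u_j\mm)$ with respect to $\mu$ on $(0,\delta)$. Then $|\bar u_j|\leqslant C_0\Lambda^j$, and $\bar u_j$ has essential limit $0$ at $0$. For $f$ as in Lem.~\ref{radial}(2), the symmetry of $\Delta$ gives
\[
\int_0^\delta\bar u_j\,(af')'\di r=\int\bar u_{j+1}f\di\mu=-\int_0^\delta f'(s)\Big(\int_0^s\bar u_{j+1}\di\mu\Big)\di s .
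\]
Here $af'$ can be any function in $C^1_c((0,\delta))$. Hence
\[
\bar u_j(r)=\int_0^r\frac1{a(s)}\int_0^s\bar u_{j+1}\di\mu\di s .
\]
By Lem.~\ref{radial}(1), the quantities $M_j(r)=\sup_{(0,r)}|\bar u_j|$ satisfy $M_j(r)\leqslant C\int_0^rsM_{j+1}(s)\di s$. Iterating,
\[
M_0(\delta)\leqslant C_0\frac{(C\Lambda\delta^2/2)^j}{j!}\longrightarrow0\qquad\text{as }j\to\infty .
\]
Thus $\bar u_0=0$, which proves (\ref{cyclic}).

If $k$ is a finite linear combination of the $H_t$ and $r\leqslant\delta$, then
\[
\|k\circ\dd_x-\mathbf 1_{B_r(x)}\|^2=\|k\circ\dd_x\|^2-2\int_{[0,r)}k\di\mu+\mu([0,r)),
\]
and this does not depend on $x$ by (\ref{CK}). So there are such combinations $k^r_i$ with $k^r_i\circ\dd_x\to\mathbf 1_{B_r(x)}$ in $L^2$ for all $x$ at once. For $r,s\leqslant\delta$ we conclude that
\[
\mm\big(B_r(x)\cap B_s(y)\big)=\lim_{i\to\infty}\langle k^r_i\circ\dd_x,\,k^s_i\circ\dd_y\rangle .
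\]
By (\ref{CK}), the right side depends only on $r$, $s$ and $\dd(x,y)$.
\end{proof}

\section{Regularity of spaces with local volume homogeneity}\label{sec4}

This section proves Thm.~\ref{thmA}. Let $X$ be a locally volume homogeneous length space. By Lem.~\ref{transfer} it is proper and geodesic. Fix $o\in X$ and $R$ as in Defn.~\ref{defvh}, and decrease $R$ so that a geodesic $\gamma_0$ of length $R$ starts at $o$. Put $W=B_{R/8}(o)$ and $\ell=R/2$.

\subsection{Construction of a $C^1$ structure}

\begin{lem}[Extension of geodesics]\label{extend}
Let $0\leqslant t<t'<R$. A geodesic of length $t$ with endpoints in $B_R(o)$ extends, past either endpoint, to a geodesic of length $t'$.
\end{lem}

\begin{proof}
Let $x,y$ be the endpoints. Apply Lem.~\ref{transfer}(2) to the triangle $\gamma_0(0),\gamma_0(t),\gamma_0(t')$. This gives $z$ with $\dd(x,z)=t'$ and $\dd(y,z)=t'-t$. Append a geodesic from $y$ to $z$.
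\end{proof}

For a constant $c_0>0$ define
\[
\Phi:B_R(o)\to L^2,\qquad\Phi(x)=c_0\,(R-\dd_x)_+ .
\]
This map is Lipschitz. It is injective, because $\Phi(x)$ is a continuous function whose only maximum point is $x$. By Lem.~\ref{transfer}(1) there is a function $G$ with
\begin{equation}\label{helical}
\|\Phi(x)-\Phi(y)\|^2=G(\dd(x,y)).
\end{equation}
Lem.~\ref{screw}, applied to $\Phi\circ\gamma_0$, shows that $G\in C^2([0,\ell])$ and $G''(0)>0$. We choose $c_0$ so that $G''(0)=2$, and set $\varepsilon(t)=\sup_{s\leqslant t}(2-G''(s))^{1/2}$. Then $\varepsilon(t)\to0$ as $t\to0$.

Let $\gamma$ be a geodesic in $B_R(o)$ of length at most $\ell$. By Lem.~\ref{screw}, $\Phi\circ\gamma$ is a $C^1$ curve of unit speed, and its velocity has modulus of continuity $\varepsilon$. We call $v_\gamma=(\Phi\circ\gamma)'(0)$ the \textit{direction} of $\gamma$. It satisfies
\begin{equation}\label{taylor}
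\|\Phi(\gamma(t))-\Phi(\gamma(0))-t\,v_\gamma\|\leqslant t\,\varepsilon(t).
\end{equation}
In particular $\Phi$ is $1$-Lipschitz on $W$. For $x\in W$, let $\Sigma_x$ be the set of directions of geodesics starting at $x$, and let $T_x=\{\lambda v:\lambda\geqslant0,\ v\in\Sigma_x\}$. By Lem.~\ref{extend}, $\Sigma_x$ is non-empty and each of its elements is the direction of a geodesic of length $\ell$.

\begin{prop}[Tangent spaces]\label{tangent}
Each $T_x$ is a finite-dimensional linear subspace of $L^2$. Its unit sphere $\Sigma_x$ depends continuously on $x\in W$ in the Hausdorff distance.
\end{prop}

\begin{proof}
The geodesics of length $\ell$ starting at $x$ form a compact set, by the Arzel\`a--Ascoli theorem. By (\ref{taylor}), $\gamma\mapsto v_\gamma$ is a uniform limit of continuous maps. So $\Sigma_x$ is compact and $T_x$ is closed. Extending a short geodesic backwards through $x$ shows that $\Sigma_x=-\Sigma_x$.

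Let $u,v\in T_x$. For small $t>0$ there are points $y_t,z_t$ at distance $O(t)$ from $x$ with
\[
\Phi(y_t)=\Phi(x)+tu+o(t),\qquad\Phi(z_t)=\Phi(x)+tv+o(t).
\]
Let $m_t$ be the midpoint of a geodesic from $y_t$ to $z_t$. Applying (\ref{taylor}) to this geodesic, at its midpoint and at its endpoint, gives
\[
\Phi(m_t)=\tfrac12\big(\Phi(y_t)+\Phi(z_t)\big)+o(t)=\Phi(x)+t\,\frac{u+v}2+o(t).
\]
Applying (\ref{taylor}) to a geodesic from $x$ to $m_t$ shows that $\Phi(m_t)-\Phi(x)$ lies within $o(t)$ of $T_x$. Hence $(u+v)/2\in T_x$. Thus $T_x$ is a linear subspace. Its unit sphere is compact, so its dimension is finite.

Finally, let $x,x'\in W$ with $\dd(x,x')=t^2$ small, and let $v=v_\gamma\in\Sigma_x$. Let $v'$ be the direction of a geodesic from $x'$ to $\gamma(t)$. Its length $t'$ satisfies $|t-t'|\leqslant t^2$. By (\ref{taylor}),
\[
\|tv-t'v'\|\leqslant t\varepsilon(t)+t'\varepsilon(t')+t^2 ,
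\]
and so $\|v-v'\|\leqslant3\varepsilon(2t)+2t$. Exchanging $x$ and $x'$ completes the proof.
\end{proof}

Two subspaces whose unit spheres are at Hausdorff distance less than $1$ have the same dimension. Since $W$ is connected, $n=\dim T_x\geqslant1$ is constant on $W$.

\begin{prop}[$C^1$ coordinates]\label{C1}
The ball $W$ is an $n$-dimensional $C^1$ manifold, and $\Phi$ is a $C^1$ immersion with tangent spaces $T_x$. Let $\g$ be the induced continuous Riemannian metric. Geodesics in $W$ are $C^1$ curves of unit speed for $\g$, every unit vector is the initial velocity of a geodesic, and locally $\dd=\dd_\g$.
\end{prop}

\begin{proof}
Fix $x_0\in W$. Let $\mathrm{pr}$ be the orthogonal projection onto $T_{x_0}$, and $\psi=\mathrm{pr}\circ\Phi$. Choose a ball $B\subset W$ about $x_0$ so small that $\varepsilon(\mathrm{diam}\,B)\leqslant1/4$ and $\|v-\mathrm{pr}\,v\|\leqslant1/4$ for all $v\in\Sigma_y$, $y\in B$. Then $\mathrm{pr}:T_y\to T_{x_0}$ is an isomorphism for $y\in B$. By (\ref{taylor}),
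\[
\tfrac12\dd(y,z)\leqslant\|\psi(y)-\psi(z)\|\leqslant\dd(y,z),\qquad y,z\in B .
\]

We show that $\psi(B)$ is open in $T_{x_0}$. Let $\bar B_r(y_0)\subset B$, and let $p\in T_{x_0}$ satisfy $\|p-\psi(y_0)\|<r/4$. The function $\|\psi-p\|$ exceeds $r/4$ on $S_r(y_0)$, so its minimum on $\bar B_r(y_0)$ is attained at some $y\in B_r(y_0)$. Suppose $\psi(y)\ne p$. Then there is $v\in\Sigma_y$ such that $\mathrm{pr}\,v$ is a positive multiple of $p-\psi(y)$. Along a geodesic with direction $v$ the function $\|\psi-p\|$ initially decreases, which is a contradiction. So $p\in\psi(B)$, and $\psi|_B$ is a bi-Lipschitz chart.

By (\ref{taylor}), as $z\to y\in B$,
\[
\Phi(z)-\Phi(y)=(\mathrm{pr}|_{T_y})^{-1}\big(\psi(z)-\psi(y)\big)+o\big(\|\psi(z)-\psi(y)\|\big).
\]
So $\Phi\circ\psi^{-1}$ has differential $(\mathrm{pr}|_{T_y})^{-1}$ at $\psi(y)$. This is continuous in $y$ by Prop.~\ref{tangent}. The transition maps are projections of the maps $\Phi\circ\psi^{-1}$, so they are $C^1$.

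The statements about geodesics follow from the definition of $\Sigma_x$. Since $G(t)/t^2\to1$, (\ref{helical}) shows that each $C^1$ curve has the same length for $\dd$ as for $\g$. As geodesics are $C^1$, we get $\dd=\dd_\g$ locally.
\end{proof}

\subsection{Measure structure}

\begin{lem}\label{measure}
On $W$ we have $\mm=c\,\vol_\g$ for a constant $c>0$.
\end{lem}

\begin{proof}
For small $r$, the number $\theta(r)=\mm(B_r(x))$ does not depend on $x\in W$. Since $\g$ is continuous, $\vol_\g(B_r(y))/(\omega_nr^n)\to1$ locally uniformly in $y\in W$, where $\omega_n$ is the volume of the Euclidean unit ball. For $\varphi\in C_c(W)$, Fubini's theorem gives
\[
\frac{\theta(r)}{\omega_nr^n}\int\varphi\di\vol_\g=\int\Big(\frac1{\omega_nr^n}\int_{B_r(y)}\varphi\di\vol_\g\Big)\di\mm(y)\longrightarrow\int\varphi\di\mm .
\]
Taking one non-zero $\varphi\geqslant0$ shows that $\theta(r)/(\omega_nr^n)$ has a limit $c\in(0,\infty)$. The lemma follows.
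\end{proof}

Choose $r_0<R/64$ such that $G'>0$ on $(0,r_0]$, and let $y\in B_{r_0}(o)$. By (\ref{helical}), $\dd_y$ is $C^1$ on $B_{r_0}(y)\setminus\{y\}$, and its differential is jointly continuous in $y$ and the point. The function $\dd_y$ is $1$-Lipschitz and grows at unit rate along geodesics from $y$, so $|\nabla\dd_y|=1$. Consequently, any geodesic along which $\dd_y$ grows at unit rate has velocity $\nabla\dd_y$.

In local $C^1$ coordinates that have $\dd_y$ as one coordinate, $\mm$ has a continuous positive density. Using a partition of unity, we can therefore write
\begin{equation}\label{coarea}
\mm=\int_0^{r_0}\sigma_r\,A(r)\di r\qquad\text{on }B_{r_0}(y)\setminus\{y\}.
\end{equation}
Here $\sigma_r$ is a probability measure on $S_r(y)$ that is weakly continuous in $r$, and $A$ is continuous and positive. Since $\int_0^rA=\mm(B_r(y))$, the function $A$ does not depend on $y$. Fix a primitive $U$ of $1/A$ on $(0,r_0)$, and put $u_y=U\circ\dd_y$.

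\begin{prop}[Radial harmonic functions]\label{harm}
For $y\in B_{r_0}(o)$, the $C^1$ function $u_y$ is weakly harmonic for $\g$ on $B_{r_0}(y)\setminus\{y\}$.
\end{prop}

\begin{proof}
Let $0<r<r'<r_0$. We first construct a coupling $\Pi$ of $\sigma_r$ and $\sigma_{r'}$ that is supported on pairs at distance $r'-r$. For small $\tau>0$ consider the open set
\[
E_\tau=\big\{(x,z):\ |\dd_y(x)-r|<\tau,\ \ |\dd_y(z)-r'|<\tau,\ \ \dd(x,z)<r'-r+\tau\big\}.
\]
It contains $(\gamma(r),\gamma(r'))$ for every geodesic $\gamma$ of length $\ell$ from $y$, so it has positive measure. Let $\Pi_\tau$ be the normalized restriction of $\mm\otimes\mm$ to $E_\tau$.

By Lem.~\ref{transfer}(1), the measure of $\{z:(x,z)\in E_\tau\}$ depends only on $\dd_y(x)$. By (\ref{coarea}), the first marginal of $\Pi_\tau$ is thus an average of the measures $\sigma_s$ with $|s-r|<\tau$. In the same way, the second marginal is an average of the $\sigma_s$ with $|s-r'|<\tau$. Any weak limit point $\Pi$ as $\tau\to0$ is the required coupling.

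Now let $\varphi\in C^1_c(B_{r_0}(y)\setminus\{y\})$ and $\bar\varphi(r)=\int\varphi\di\sigma_r$. If $(x,z)$ is in the support of $\Pi$, then $\dd_y$ grows at unit rate along a geodesic from $x$ to $z$. This geodesic has velocity $\nabla\dd_y$, so
\[
\varphi(z)-\varphi(x)=(r'-r)\big(\langle\nabla\varphi,\nabla\dd_y\rangle(x)+o(1)\big),
\]
where the error tends to $0$ uniformly as $r'-r\to0$. Integrating against $\Pi$ shows that $\bar\varphi$ is $C^1$, with $\bar\varphi'(r)=\int\langle\nabla\varphi,\nabla\dd_y\rangle\di\sigma_r$. Therefore
\[
\int\langle\nabla u_y,\nabla\varphi\rangle\di\mm=\int_0^{r_0}U'(r)\,\bar\varphi'(r)A(r)\di r=\int_0^{r_0}\bar\varphi'(r)\di r=0 .
\]
By Lem.~\ref{measure}, this is the claim.
\end{proof}

\subsection{Proof of the main theorem: smoothness}

\begin{proof}[Proof of Thm.~\ref{thmA}]
\textbf{Step 1 A formula for the metric.}
Choose a non-zero $\chi\in C^\infty_c(\R)$ supported in $U((r_0/4,r_0/2))$. Let $k=\chi\circ U$ on $(0,r_0)$, extended by zero, and let $K_y=k\circ\dd_y$. By Lem.~\ref{transfer}(1), the integral
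\[
\int_X\big(K_y(x)-K_y(x')\big)^2\di\mm(y)=\|k\circ\dd_x-k\circ\dd_{x'}\|^2
\]
depends only on $\dd(x,x')$ for $x,x'\in W$. Let $x\in B_{r_0/16}(o)$, and let $x'$ tend to $x$ along a geodesic with initial velocity $v$. Divide by $\dd(x,x')^2$ and use dominated convergence. We find that $\int(dK_y(v))^2\di\mm(y)$ equals a constant $c_1$ that depends on neither $x$ nor the unit vector $v$. Summing over an orthonormal basis gives $nc_1=\int k'(\dd_x)^2\di\mm>0$.

Only points of the annulus $Y=\{3r_0/16<\dd_o<9r_0/16\}$ contribute to the integral. Hence
\begin{equation}\label{metric}
\g=\frac1{c_1}\int_Yd(\chi\circ u_y)\otimes d(\chi\circ u_y)\di\mm(y)\qquad\text{on }B_{r_0/16}(o).
\end{equation}
For $y\in Y$ we have $r_0/8<\dd_y<5r_0/8$ on $B_{r_0/16}(o)$. So the functions $u_y$, $y\in Y$, are weakly harmonic and uniformly bounded on this ball.

\medskip
\textbf{Step 2 Harmonic coordinates.}
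Let $e_1,\dots,e_n$ be an orthonormal basis at $o$. Let $y_i$ be the point at distance $r_0/2$ along a geodesic with initial velocity $e_i$. Then $\nabla\dd_{y_i}(o)=-e_i$, so $(u_{y_1},\dots,u_{y_n})$ is a $C^1$ chart on a neighborhood $O\subset B_{r_0/16}(o)$ of $o$.

In this chart the matrix $a^{ij}=\sqrt{\det\g}\,\g^{ij}$ is continuous and positive definite. The coordinates are weakly harmonic, which means that $\partial_ia^{ij}=0$ in distributions. Testing this identity against $\varphi\,\partial_jf$, with $\varphi\in C_c^\infty$, gives
\begin{equation}\label{nondiv}
\partial_i(a^{ij}\partial_jf)=a^{ij}\partial_i\partial_jf\qquad\text{for }f\in W^{2,p}_{\mathrm{loc}}(O),\ p>n .
\end{equation}
Let $y\in Y$ and let $B\Subset O$ be a coordinate ball. By \cite[Cor.~9.18]{GT01}, the Dirichlet problem $a^{ij}\partial_i\partial_jf=0$ in $B$, $f=u_y$ on $\partial B$, has a solution $f\in W^{2,p}_{\mathrm{loc}}(B)\cap C(\bar B)$. By (\ref{nondiv}), $f-u_y$ is weakly harmonic. It vanishes on $\partial B$, so it is zero by the maximum principle. Hence
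\[
u_y\in W^{2,p}_{\mathrm{loc}}(O)\qquad\text{and}\qquad a^{ij}\partial_i\partial_ju_y=0 .
\]

\medskip
\textbf{Step 3 Bootstrap.}
By the interior $W^{2,p}$ estimate \cite[Thm.~9.11]{GT01}, the family $\{u_y\}_{y\in Y}$ is bounded in $C^{1,\alpha}_{\mathrm{loc}}(O)$, where $\alpha=1-n/p$. Then (\ref{metric}) gives $\g\in C^{0,\alpha}_{\mathrm{loc}}(O)$.

Suppose that $\g\in C^{j,\alpha}_{\mathrm{loc}}(O)$ for some $j\geqslant0$. By interior Schauder theory \cite[Thm.~9.19, Sec.~6.1]{GT01}, the family $\{u_y\}_{y\in Y}$ is bounded in $C^{j+2,\alpha}_{\mathrm{loc}}(O)$. Then (\ref{metric}) gives $\g\in C^{j+1,\alpha}_{\mathrm{loc}}(O)$. By induction, $\g$ is smooth on $O$.

\medskip
\textbf{Step 4 Conclusion.}
Since $o$ was arbitrary, $X$ is covered by charts in which $\dd$ is locally the distance of a smooth Riemannian metric. The transition maps are local isometries, so they are smooth by the Myers--Steenrod theorem. Thus $X$ is a connected smooth Riemannian manifold $(M^n,\g)$. The length metrics $\dd$ and $\dd_\g$ agree locally, hence globally, and $M^n$ is complete. The constant in Lem.~\ref{measure} is locally constant, hence constant.

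The function $u_o=U\circ\dd_o$ is harmonic, and so smooth, on a punctured neighborhood of $o$. Therefore $U$ is smooth on some interval $(0,r_1)$, and
\[
\partial_r\log\big(r^{n-1}\theta_o\big)=\Delta\dd_o=-U''(r)/U'(r),\qquad r=\dd_o<r_1 .
\]
Since $\theta_o(o)=1$, the density $\theta_o$ is a function of $r$. So $M^n$ is harmonic.

Conversely, the universal cover of a complete harmonic manifold is volume homogeneous by Thm.~\ref{classical}. The covering map is an isometry on small balls, so the manifold is locally volume homogeneous.
\end{proof}

\section{Classification}\label{sec5}

\subsection{Length spaces}

The following lemma is a standard consequence of Szab\'o's theorem. We give a proof for completeness.

\begin{lem}\label{blaschke}
Let $M^n$ be a complete harmonic manifold of diameter $D\in(0,\infty]$. If every Riemannian geodesic of length less than $D$ is minimizing, then $M^n$ is a model space.
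\end{lem}

\begin{proof}
If $D=\infty$, the exponential map is a diffeomorphism, so $M^n$ is simply connected. Let $D<\infty$. If $n=1$, then $M^n$ is a circle. If $M^n$ is simply connected, Thm.~\ref{szabo} applies. So assume that $n\geqslant2$ and that the universal cover $\widetilde M\to M^n$ is non-trivial, and let $\Gamma$ be a fiber.

The injectivity radius and the diameter both equal $D$. Hence distinct points of $\Gamma$ are at distance at least $2D$, and the balls $\bar B_D(p)$, $p\in\Gamma$, form a locally finite closed cover of $\widetilde M$. Fix $p\in\Gamma$. Since $\widetilde M$ is connected, some $p'\in\Gamma$ is at distance exactly $2D$ from $p$. The set $E$ of unit vectors $v$ with $\exp_p(2Dv)=p'$ is closed and non-empty.

We show that $E$ is open. Let $v\in E$. The cut distance is continuous, so for $v'$ near $v$ the curve $\exp_p(tv')$ minimizes beyond $t=D$. It then leaves $\bar B_D(p)$ at time $D$, so $\exp_p(Dv')\in\bar B_D(p'')$ for some $p''\in\Gamma\setminus\{p\}$. As $\dd(p,p'')\geqslant2D$, this forces $\exp_p(2Dv')=p''$. Since $\Gamma$ is discrete, $p''=p'$ when $v'$ is close to $v$.

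Thus $E$ is the whole unit sphere. So $\widetilde M$ is compact and the cut locus of $p$ is the point $p'$. By Thm.~\ref{szabo}, $\widetilde M$ is a round sphere, of diameter $2D$. Every fiber is then an antipodal pair, and $M^n=\R P^n$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmB}]
The compact model spaces are two-point homogeneous, and the non-compact ones are covered by Thm.~\ref{classical}. So (3) implies (1) and (2).

Assume (1) or (2). By Prop.~\ref{heatprop} and Thm.~\ref{thmA}, $X$ is a complete harmonic manifold and $\mm=c\,\vol_\g$. Let $0<L<\mathrm{diam}\,X$, and fix a minimizing geodesic $\gamma_0$ of length $L$. By Lem.~\ref{blaschke}, it suffices to show that every Riemannian geodesic $\gamma:[0,L]\to X$ is minimizing.

In case (1), argue as in Lem.~\ref{extend}, using $\gamma_0$ and Lem.~\ref{transfer}(2) with $R=\infty$. A short initial segment of $\gamma$ extends to a minimizing geodesic of length $L$. By uniqueness for the geodesic equation, this extension is $\gamma$.

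In case (2), $cH_t\circ\dd$ is the Riemannian heat kernel $\rho$, and the metric is real analytic. Since $\|\Delta^j\rho(x,\cdot,t)\|\leqslant C^{j+1}j!$, the function $\rho(x,\cdot,t)$ is real analytic \cite{KN62}. The analytic functions
\[
s\mapsto\rho(\gamma(0),\gamma(s),t)\qquad\text{and}\qquad s\mapsto\rho(\gamma_0(0),\gamma_0(s),t)
\]
both equal $cH_t(s)$ for small $s$, so they agree at $s=L$. This holds for all $t>0$. Varadhan's formula $-4t\log\rho(x,y,t)\to\dd(x,y)^2$ as $t\to0$ (see \cite{N97}) then gives $\dd(\gamma(0),\gamma(L))=L$.
\end{proof}

\subsection{Connected spaces}

We use the representation theorem for associative operations, in the following form.

\begin{thm}[{Ling \cite{L65}; see \cite[Ch.~5]{KMP00}}]\label{ling}
Let $D\in(0,\infty]$. Let $\oplus$ be a continuous, associative, commutative, non-decreasing operation on $[0,D]$, with $r\oplus0=r$ for all $r$, and $r\oplus r>r$ for $0<r<D$. Then there is a continuous strictly increasing function $f:[0,D]\to[0,\infty]$ with $f(0)=0$ such that
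\[
f(r\oplus s)=\min\{f(r)+f(s),\,f(D)\}.
\]
\end{thm}

\begin{proof}[Proof of Thm.~\ref{thmC}]
The metrics $\dd_\g$ and $F\circ\dd_\g$ have the same balls, so the condition is sufficient by Thm.~\ref{thmB}. Conversely, let $X$ be connected and volume homogeneous, with diameter $D$. We use Lem.~\ref{transfer} with $R=\infty$. It shows that $X$ is proper and that $I=\dd_x(X)$ does not depend on $x$. By connectedness and properness, $I=[0,D]$ if $D<\infty$, and $I=[0,\infty)$ otherwise.

\medskip
\textbf{Step 1 Closed balls are connected.}
A \textit{$\tau$-chain} is a finite sequence whose consecutive points are at distance at most $\tau$. In a connected space, any two points are joined by a $\tau$-chain for every $\tau>0$.

Let $0<t\in I$. Take a $(1/j)$-chain from $x$ to a point of $S_t(x)$, and stop it at its first point $z_j$ outside $B_t(x)$. Along a subsequence, $z_j\to z\in S_t(x)$. Replacing $z_j$ by $z$, we obtain for every $\tau>0$ a $\tau$-chain $x=x_0,\dots,x_m=z$ with $x_i\in B_t(x)$ for $i<m$.

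Let $y\in S_t(x)$ be arbitrary and put $y_m=y$. By Lem.~\ref{transfer}(2) we can choose $y_{m-1},\dots,y_0$ in turn so that
\[
\dd(x,y_{i-1})=\dd(x,x_{i-1}),\qquad\dd(y_i,y_{i-1})=\dd(x_i,x_{i-1}).
\]
This is a $\tau$-chain from $y_0=x$ to $y$ that lies in $B_t(x)$ except for its last point. It follows that, for every $r>0$, the ball $\bar B_r(x)$ is the closure of $B_r(x)$ and is $\tau$-chain connected for all $\tau$. Being compact, it is connected.

\medskip
\textbf{Step 2 Composition of balls.}
For $r\in I$ let $E_r$ be the relation $\{(x,y):\dd(x,y)\leqslant r\}$. By Lem.~\ref{transfer}(2), whether $(x,z)$ belongs to the composition $E_r\circ E_s$ depends only on $\dd(x,z)$. For fixed $x$, the set of such $z$ is $\bigcup_{y\in\bar B_r(x)}\bar B_s(y)$. This set is compact, it contains $x$, and it is connected by Step 1. Hence
\[
E_r\circ E_s=E_{r\oplus s}
\]
for a unique $r\oplus s\in I$, and $\max\{r,s\}\leqslant r\oplus s\leqslant r+s$. The operation $\oplus$ is associative and non-decreasing. Transposing the relations shows that it is commutative.

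By compactness, $\oplus$ is upper semicontinuous. For lower semicontinuity we may assume $r,s>0$. Take $x,y,z$ with $\dd(x,y)\leqslant r$, $\dd(y,z)\leqslant s$ and $\dd(x,z)=r\oplus s$. By Step 1 there is $z'$ arbitrarily close to $z$ with $\dd(y,z')<s$. There is then $y'$ close to $y$ with $\dd(x,y')<r$ and $\dd(y',z')<s$. So $r'\oplus s'\geqslant\dd(x,z')$ for all $(r',s')$ near $(r,s)$. Hence $\oplus$ is continuous.

If $r>0$ and $r\oplus r=r$, then $\bar B_r(x)$ is both open and closed, so $r=D$. When $D=\infty$ we extend $\oplus$ continuously by $r\oplus\infty=\infty\oplus r=\infty$. Thus Thm.~\ref{ling} applies and gives a function $f$.

\medskip
\textbf{Step 3 The length metric.}
Suppose $D<\infty$. Two points at distance $D$ are joined by a $(D/2)$-chain, so $D$ is a finite $\oplus$-sum of copies of $D/2$. Hence $f(D)<\infty$. Suppose instead $D=\infty$. Then all the sums $1\oplus\dots\oplus1$ are finite, so $f(D)=\infty$. In both cases $\dd'=f\circ\dd$ is finite, and it has the same balls and the same bounded sets as $\dd$.

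The inequality $\dd(x,z)\leqslant\dd(x,y)\oplus\dd(y,z)$ gives the triangle inequality for $\dd'$. If $\dd'(x,z)=2t$ and $r=f^{-1}(t)$, then $\dd(x,z)=r\oplus r$. So there is $y$ with $\dd'(x,y)\leqslant t$ and $\dd'(y,z)\leqslant t$. Thus $(X,\dd')$ is proper and has midpoints, and is therefore geodesic. The length space $(X,\dd',\mm)$ is volume homogeneous. Thm.~\ref{thmB} now completes the proof, with $F=f^{-1}$.
\end{proof}

\begin{remark}
We do not classify the non-compact harmonic manifolds themselves. Our proof also uses balls of different radii, whereas on smooth manifolds equal radii suffice \cite{CH12}. Finally, Huang \cite{H24} asks whether a compact RCD$(K,N)$ space is smooth as soon as $\mm(B_r(x))$ is independent of $x$. That question is not settled here.
\end{remark}

\end{document}
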